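# Monotonicity of measures of quantum correlations under commutativity preserving operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure of a quantum resource should not grow under operations that are unable to create that resource. For quantum correlations beyond entanglement, the local operations of this kind are the commutativity preserving channels. Adesso, Bromley and Cianciaruso proposed monotonicity under these channels as a requirement, and left it undecided for 28 entries of their catalogue of measures. Here we decide all of them: 14 obey the requirement and 14 violate it. The first group contains the interferometric power, the local quantum uncertainty, and the one-sided measurement induced measures based on the trace, Bures and Hellinger distances, in every finite dimension. The second contains every version of the quantum discord in the catalogue. In fact, when the measured party has dimension at least three, the only channels on it that never increase the discord are the unitary and the completely decohering ones. This refutes a conjecture of Yu, Zhang, Chen and Oh. We also settle two conjectures accompanying the catalogue, on relative entropy based measures and on two-sided local broadcasting.

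## 1. Introduction

Separable states can carry correlations with no classical counterpart. Since this was recognised through the quantum discord [1], many quantifiers of such quantum correlations (QCs) have been put forward. Adesso, Bromley and Cianciaruso [2] organised them into families and assessed them against five Requirements. The fifth asks for monotonicity under local commutativity preserving operations (LCPO), which are exactly the local channels that cannot create QCs [3–6]. A measure with this property is a monotone in any resource theory of QCs built on such channels.

Geometric measures based on contractive distances have this property by construction. If the measured party is a qubit, it passes to several other measures through known identities [7–9]. Beyond these cases, progress has been limited.

- Yu *et al* [6] reported a numerical two-qubit example in which the discord defined with projective measurements increases slightly. They conjectured that the discord defined with generalised measurements never increases under LCPO.
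- Bromley *et al* [10] proved monotonicity of the interferometric power under a subclass of isotropic channels, leaving the others open. They also stated it for unital qubit channels, a case we revisit in Section 3.3.
- Liu and coworkers [11] treated the diagonal discord, which involves no optimisation, by commuting isotropic channels with local dephasing.
- Other quantifiers outside the catalogue of [2] were examined in [12].

We address three questions:

(*A*) Which of the undecided measures are monotone under all LCPO?

(*B*) Which are not?

(*C*) Can the discord be saved by allowing fewer channels on the measured party?

Section 2 collects the definitions and states our main results. Section 3 answers (*A*), while Section 4 answers (*B*) and (*C*). Section 5 deals with two further conjectures of [2], and Section 6 concludes.

## 2. Quantum correlations and their measures

All Hilbert spaces are finite dimensional and logarithms are natural. Operators and channels on $A$ are extended to $AB$ by the identity.

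### 2.1. Requirements for a measure of quantum correlations

According to [2], a measure should (i) vanish on classical states, (ii) be invariant under local unitaries, and (iii) reduce to an entanglement measure on pure states. A one-sided measure $Q_A$ should also (iv) not increase under channels on $B$.

A channel is commutativity preserving if it maps commuting states to commuting states. Our focus is the last Requirement.

**Requirement (v):** $Q_A(\Lambda_A[\rho])\le Q_A(\rho)$ for every commutativity preserving $\Lambda_A$. For a two-sided measure, $Q_{AB}((\Lambda_A\otimes\Lambda_B)[\rho])\le Q_{AB}(\rho)$ whenever both channels are commutativity preserving.

These channels have been classified [3–5]. Each is either *completely decohering*, meaning that all its outputs are diagonal in one basis, or else is unital (if $d_A=2$) or *isotropic* (if $d_A\ge3$). Up to a final unitary, which we can drop by (ii), an isotropic channel is

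$$\Lambda[X]=t\,\Upsilon[X]+(1-t)\,\mathrm{Tr}(X)\,\mathbb I/d_A,\tag{1}$$

where $\Upsilon$ is the identity or the transposition, and $t$ is any real number compatible with complete positivity.

### 2.2. Types of measures

We use the relative entropy $D_{\rm RE}$, the Chernoff distance $D_{\rm C}(\rho,\chi)=1-\inf_{0\le s\le1}\mathrm{Tr}\rho^s\chi^{1-s}$, and

$$D_1=\|\rho-\chi\|_1,\quad D_2=\|\rho-\chi\|_2^2,\quad D_{\rm Bu}=\mathrm{Tr}(\rho+\chi)-2\sqrt F,\quad D_{\rm He}=\|\sqrt\rho-\sqrt\chi\|_2^2,$$

where $F=\|\sqrt\rho\sqrt\chi\|_1^2$. All of these contract under channels, except $D_2$, which contracts under unital channels. Let $\pi_A$ denote dephasing in an orthonormal basis of $A$. The measures, in the notation of [2], are as follows.

- **Geometric.** $Q_A^{G_\delta}$ is the minimum of $D_\delta(\rho,\chi)$ over classical-quantum states $\chi$.
- **Measurement induced geometric.** $Q_A^{M_\delta}=\min_{\pi_A}D_\delta(\rho,\pi_A[\rho])$. One has $Q^{M_2}=Q^{G_2}$.
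- **Informational.** The discord is the least loss of mutual information $\mathcal I$ caused by measuring $A$, either projectively ($Q_A^{I_{\mathcal I}}$) or with a POVM ($Q_A^{\tilde I_{\mathcal I}}$). The deficit $Q_A^{\tilde I_{\mathcal S}}$ is the least increase of entropy when $A$ is replaced by the outcome of a rank one POVM.
- **Negativity of quantumness** [7]. $Q_A^{E^N}=Q_A^{C^{\ell_1}}$ is the minimum over bases of $\sum_{i\ne j}\|\rho_{ij}\|_1$, where $\rho_{ij}={}_A\langle i|\rho|j\rangle_A$.
- **Unitary response.** $Q_A^{U_\delta}=\min_VD_\delta(\rho,V\rho V^\dagger)$, over unitaries on $A$ whose spectrum consists of the $d_A$-th roots of unity. The discriminating strength $Q_A^{U^\Gamma_{\rm C}}$ uses $D_{\rm C}$ and any fixed non-degenerate spectrum $\Gamma$.
- **Asymmetry.** These are the measures $\min_K\gamma_\rho(i[K,\rho])$, over observables on $A$ with a fixed non-degenerate spectrum. Here $\gamma_\rho(X)$ is the quadratic form of a regular monotone metric [13]. It is contractive and jointly convex in $(\rho,X)$, and $\gamma_\rho(i[K,\rho])$ extends continuously to singular states. The local quantum uncertainty $Q_A^{C^{\rm WY}}$ and the interferometric power $Q_A^{C^{\rm QF}}$ are examples [14].
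- **Recoverability.** $Q_A^{R_\delta}=\min_{\mathcal E}D_\delta(\rho,\mathcal E[\rho])$, over entanglement-breaking channels on $A$. Using $-\ln F$ as the distance gives the surprisal of measurement recoverability $Q_A^{R_F}$ [15].

The two-sided versions treat both parties in the same way. In particular, $Q_{AB}^{E^N}=Q_{AB}^{C^{\ell_1}}$ is the least sum of the moduli of the off-diagonal entries of $\rho$ in a product basis.

### 2.3. Main results

**Result 1:** *In all dimensions, Requirement (v) holds for $Q_A^{M_\delta}$ and $Q_A^{U_\delta}$ with $\delta\in\{1,2,\mathrm{Bu},\mathrm{He}\}$, for the discriminating strength, for $Q_A^{E^N}$, and for every asymmetry measure.*

**Result 2:** *Let $d_A\ge3$, and let $Q$ be the surprisal of measurement recoverability or any of the four discords (one- or two-sided, projective or POVM). There are separable states $\rho_r$, with $d_B=3$, such that for every channel (1) with $t\ne0,1$,*

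$$Q(\rho_r)\le \tfrac19r^4+O(r^6),\qquad \liminf_{r\to0}\,Q(\Lambda[\rho_r])/r^2>0 .$$

*For one-sided $Q$, it follows that a channel on $A$ never increases $Q$ if and only if it is unitary or completely decohering.*

**Result 3:** *Requirement (v) fails for $Q_A^{\tilde I_{\mathcal S}}$ and $Q_{AB}^{\tilde I_{\mathcal S}}$, for $Q_{AB}^{M_\delta}$ with $\delta\in\{1,2,\mathrm{Bu},\mathrm{He}\}$, and for $Q_{AB}^{E^N}$.*

## 3. Measures which are monotone

Here we prove Result 1. A completely decohering channel on $A$ sends every one-sided measure to zero, so only isotropic channels and unital qubit channels need attention.

### 3.1. Isotropic channels

We adapt the commutation idea of [11]. For a unitary $V$ on $A$, set $\hat V=V$ if $\Upsilon$ is the identity and $\hat V=\bar V$ if it is the transposition. Then

$$\Lambda[V\rho V^\dagger]=\hat V\Lambda[\rho]\hat V^\dagger .\tag{2}$$

Averaging (2) over the unitaries diagonal in a given basis yields $\Lambda\circ\pi_A=\hat\pi_A\circ\Lambda$, where $\hat\pi_A$ refers to the same or the conjugate basis. As $\Lambda$ is a unital channel,

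$$D_\delta(\Lambda[\rho],\hat\pi_A[\Lambda[\rho]])\le D_\delta(\rho,\pi_A[\rho]),$$

which proves the claim for $Q_A^{M_\delta}$.

For the response measures, (2) gives $D_\delta(\Lambda[\rho],\hat V\Lambda[\rho]\hat V^\dagger)\le D_\delta(\rho,V\rho V^\dagger)$. If $\hat V=\bar V$, symmetry and unitary invariance of $D_\delta$ let us replace $\hat V$ by $\hat V^\dagger=V^T$, which has the spectrum of $V$.

For the asymmetry measures, $\Lambda[i[K,\rho]]$ equals either $i[K,\Lambda[\rho]]$ or $-i[K^T,\Lambda[\rho]]$. The claim follows because $\gamma$ is contractive and even in its argument.

Finally, for $i\neq j$ the channel replaces $\rho_{ij}$ by $t\rho_{ij}$ or $t\rho_{ji}$. Hence $Q_A^{E^N}(\Lambda[\rho])\le|t|\,Q_A^{E^N}(\rho)$, and $|t|\le1$.

### 3.2. Unital qubit channels

These channels have no covariance property like (2), and a different argument is needed. Write $\rho=\frac12(\mathbb I\otimes B_0+\sum_j\sigma_j\otimes B_j)$, and $\sigma_n=n\cdot\vec\sigma$. A unital channel acts as $\vec B\mapsto T\vec B$ with a real matrix $T$. A *phase flip* about the unit vector $k$ is

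$$\Phi[\rho]=\tfrac{1+\lambda}2\rho+\tfrac{1-\lambda}2\sigma_k\rho\sigma_k,\qquad T=\lambda\mathbb I+(1-\lambda)kk^T,\qquad 0\le\lambda\le1 .$$

**Lemma:** *Let $f(\rho,n)$ be continuous, convex in $\rho$, and invariant under simultaneous rotations of $A$ and of the unit vector $n$. Suppose that*

$$f(\Phi[\rho],\,Tn/|Tn|)\le f(\rho,n)\tag{3}$$

*for all $\rho>0$, all $n$, and all phase flips with $\lambda>0$. Then $\min_nf(\rho,n)$ does not increase under any unital qubit channel.*

*Proof.* By continuity, (3) extends to singular $\rho$, and to $\lambda=0$ provided $Tn\ne0$.

Every unital qubit channel is a mixture of conjugations by unitaries $U_q=q_0\mathbb I+i\vec q\cdot\vec\sigma$, where $q$ is a unit vector in $\mathbb R^4$ [16]. Such a conjugation is linear in $qq^T$. The unital channels are therefore a linear image of the real positive semidefinite $4\times4$ matrices $C$ of unit trace.

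Let $\Lambda$ be unital with matrix $T$, let $n$ be optimal for $\rho$, and assume $Tn\ne0$. Consider the compact convex set of those $C$ whose channel sends $n$ to $Tn$. It is cut out of the positive cone by four linear equations. If $C$ has rank at least three, the symmetric matrices supported on its range form a space of dimension at least six, so $C$ is not extreme.

An extreme point thus has the form $(1-p)qq^T+pq'q'^T$, with $q\perp q'$ and $p\le\frac12$. Since $U_q^\dagger U_{q'}=i\sigma_k$ for some $k$, it describes a phase flip followed by a unitary.

Hence $\Lambda=\sum_ip_i\Lambda_i$, where each $\Lambda_i$ has this form and sends $n$ to the same vector $Tn$. With $m=Tn/|Tn|$,

$$f(\Lambda[\rho],m)\le\sum_ip_if(\Lambda_i[\rho],m)\le f(\rho,n).$$

If $Tn=0$, apply this to $(1-\epsilon)\Lambda+\epsilon\,\mathrm{id}$ and let $\epsilon\to0$. ∎

In the rest of this Section we write $Z=\sigma_n$, and call an operator *even* or *odd* if it commutes or anticommutes with $Z$. The map $\partial_nX=-\frac i2[\sigma_n,X]$ acts on $\vec B$ as $n\times\vec B$. We set

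$$\chi=\tfrac12(\rho+Z\rho Z),\qquad\Delta=\rho-\chi,\qquad\xi=\partial_n\rho=-iZ\Delta=i\Delta Z .$$

### 3.3. Asymmetry, norm based and response measures

The identity $(Tn)\times(T\vec B)=\mathrm{cof}(T)(n\times\vec B)$ holds for any matrix $T$. For a phase flip, in a frame with first axis $k$, we have $\mathrm{cof}(T)=\lambda\,\mathrm{diag}(\lambda,1,1)$. With $m=Tn/|Tn|$, this means

$$\partial_m\Phi[\rho]=\frac{\lambda}{|Tn|}\Big(\tfrac{1+\lambda}2\,\xi-\tfrac{1-\lambda}2\,\sigma_k\xi\sigma_k\Big).\tag{4}$$

Since $|Tn|\ge\lambda$, joint convexity gives

$$\gamma_{\Phi[\rho]}(\partial_m\Phi[\rho])\le\tfrac{1+\lambda}2\gamma_\rho(\xi)+\tfrac{1-\lambda}2\gamma_{\sigma_k\rho\sigma_k}(-\sigma_k\xi\sigma_k)=\gamma_\rho(\xi).$$

This is (3) for every asymmetry measure.

The same reasoning applies to $\|\xi\|_1$ and $\|\xi\|_2^2$. We have $\|\xi\|_p=\|\Delta\|_p$, $\rho-Z\rho Z=2\Delta$ and $\|\Delta\|_1=2\|\rho_{01}\|_1$. This settles $Q_A^{M_p}$ and $Q_A^{U_p}$ for $p=1,2$, as well as $Q_A^{E^N}$.

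The other response measures follow from known qubit identities. For $\delta=\mathrm{Bu},\mathrm{He}$ one has $Q_A^{U_\delta}=4Q_A^{G_\delta}-(Q_A^{G_\delta})^2$ [8], an increasing function of a monotone. The discriminating strength is proportional to the local quantum uncertainty [9].

For the interferometric power, the qubit statement appears in [10]. The argument in Appendix A of the arXiv version passes through the claim that a unitary dilation of the channel, with its ancilla assigned to $B$, does not increase the measure. That claim fails for the input $|+\rangle_A$ under complete dephasing, because the dilation maximally entangles $A$ with the ancilla. The proof above avoids this step.

### 3.4. Measurement induced Bures and Hellinger measures

It remains to prove (3) for $f=D_\delta(\rho,\chi)$ with $\delta=\mathrm{Bu},\mathrm{He}$. Both distances are jointly convex, so the Lemma will then apply.

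Write $\partial=\partial_k$. This is a derivation, with $\mathrm{Tr}(X\,\partial Y)=-\mathrm{Tr}(Y\,\partial X)$. The phase flips form the semigroup $e^{s\partial^2}$, with $\lambda=e^{-s}$. We let $\rho$ and $n$ evolve as in (3). By the semigroup property, it suffices to show $\dot f\le0$ at $s=0$ for all $\rho>0$ and all $n$.

Put $c=k\cdot n$ and $\vec B_\perp=\vec B-n(n\cdot\vec B)$. Then $\dot n=c(k-cn)$ and $\dot{\vec B}=k(k\cdot\vec B)-\vec B$. The vector part of $\chi$ is $n(n\cdot\vec B)$. Differentiating it, we find that $\dot\chi-\partial^2\chi$ has vector part

$$2c\,n\,(k\cdot\vec B_\perp)=2c\,k\times(n\times\vec B)+2c^2\vec B_\perp .$$

Therefore

$$\dot\rho=\partial^2\rho,\qquad\dot\chi=\partial^2\chi+2c\,\partial\xi+2c^2\Delta .\tag{5}$$

#### 3.4.1. Bures distance

We have $2\sqrt F=\min_{N>0}\mathrm{Tr}(\rho N^{-1}+\chi N)$, attained when $N\chi N=\rho$ [17]. Fix this $N$ and set $Y=\partial N$. Use (5), together with

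$$\partial^2(N^{-1})=N^{-1}(2YN^{-1}Y-\partial^2N)N^{-1},$$

to obtain

$$-\tfrac12\dot D_{\rm Bu}=w-c\,\mathrm{Tr}\,\xi Y+c^2\,\mathrm{Tr}\,\Delta N,\qquad w=\mathrm{Tr}\,\chi YN^{-1}Y\ge0.\tag{6}$$

Split $N=E+O$ into even and odd parts. The equation $N\chi N=\rho$ becomes

$$\chi=E\chi E+O\chi O,\qquad\Delta=E\chi O+O\chi E .$$

In particular $E\chi E\le\chi$. Evaluating this on the eigenvectors of $E>0$ shows that $E\le\mathbb I$.

With the Hermitian operator $\tilde O=-iZO$, we have $\xi=E\chi\tilde O+\tilde O\chi E$. The Cauchy–Schwarz inequality gives

$$(\mathrm{Tr}\,\xi Y)^2\le4\,|\mathrm{Tr}\,\tilde OYE\chi|^2\le4\,\mathrm{Tr}(\tilde O\chi\tilde O\,N)\;\mathrm{Tr}(E\chi E\,YN^{-1}Y).$$

The last trace is at most $w$. Since $\tilde O\chi\tilde O=O\chi O$ is even, the other trace equals

$$\mathrm{Tr}(O\chi O\,E)\le\mathrm{Tr}\,\chi O^2\le\mathrm{Tr}\,\chi(N-\mathbb I)^2\le\mathrm{Tr}\,\chi(N-\mathbb I)^2(N+\mathbb I)=\mathrm{Tr}\,\Delta N .$$

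The final equality uses $\mathrm{Tr}\,\chi N^2=\mathrm{Tr}\,\chi$ and $\mathrm{Tr}\,\Delta N=\mathrm{Tr}\,\chi(N^3-N)$.

Thus $(\mathrm{Tr}\,\xi Y)^2\le4w\,\mathrm{Tr}\,\Delta N$ with $\mathrm{Tr}\,\Delta N\ge0$, and (6) is non-negative.

#### 3.4.2. Hellinger distance

For $u>0$ define the positive maps

$$J[X]=\rho X+uX\chi,\qquad J_+[X]=\rho X+uX\rho,$$

with respect to $\langle X,Y\rangle=\mathrm{Tr}X^\dagger Y$. Since $\rho\le2\chi$, we have $J_+\le2J$.

Let $d\mu=\frac2\pi\sqrt u\,(1+u)^{-2}du$, so that $\int_0^\infty(x+uy)^{-1}d\mu=(\sqrt x+\sqrt y)^{-2}$. Expanding in the eigenbases of $\rho$ and $\chi$ gives $D_{\rm He}=\int f_u\,d\mu$, where

$$f_u=\langle\Delta,J^{-1}[\Delta]\rangle=\max_X\big(2\,\mathrm{Re}\langle X,\Delta\rangle-\langle X,J[X]\rangle\big).$$

Fix the maximiser $X=J^{-1}[\Delta]$. The gradient of $f_u$ with respect to $\chi$ is $-G$, where $G=X+X^\dagger+uX^\dagger X$. Since $(\mathbb I+uX)\Delta=J_+[X]$,

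$$g_u:=\mathrm{Tr}\,\Delta G=f_u+\langle X,J_+[X]\rangle .$$

Set $Y=\partial X$ and $\tilde Y=-iYZ$. The terms $\partial^2\rho$ and $\partial^2\chi$ in (5) contribute to $\dot f_u$ the amount

$$2\,\mathrm{Re}\langle\partial^2X,\Delta-J[X]\rangle-2\langle Y,J[Y]\rangle=-2\langle\tilde Y,J[\tilde Y]\rangle .$$

Using $\xi=i\Delta Z$, we also find $\mathrm{Tr}\,\xi\,\partial G=2\,\mathrm{Re}\langle\tilde Y,J_+[X]\rangle$. Hence

$$\begin{aligned}\dot f_u&=-2\langle\tilde Y,J[\tilde Y]\rangle+4c\,\mathrm{Re}\langle\tilde Y,J_+[X]\rangle-2c^2g_u\\&\le4c^2\langle X,J_+[X]\rangle-2c^2g_u=2c^2(g_u-2f_u),\end{aligned}$$

where we used $2J\ge J_+$ and completed the square. Integration over $u$ gives

$$\dot D_{\rm He}\le2c^2(g-2D_{\rm He}),\qquad g=-\tfrac{d}{dx}D_{\rm He}(\rho,\chi+x\Delta)\big|_{x=0}.\tag{7}$$

To see that $g\le2D_{\rm He}$, now let $E$ and $O$ be the even and odd parts of $\sqrt\rho$, and let $S=\sqrt\chi$. Then $\Delta=\{E,O\}$ and $S^2=E^2+O^2$. Operator monotonicity of the square root gives $W:=S-E\ge0$. Moreover,

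$$\{S,W\}=W^2+O^2,\qquad D_{\rm He}=\mathrm{Tr}\,W^2+\mathrm{Tr}\,O^2 .$$

Let $K$ be the Hermitian solution of $\{S,K\}=2O$. The derivative $S'$ of $\sqrt{\chi+x\Delta}$ solves $\{S,S'\}=\Delta$ and is odd. Therefore

$$g=2\,\mathrm{Tr}\,OS'=\mathrm{Tr}\,K\Delta=2\,\mathrm{Tr}\,O^2-\mathrm{Tr}\,W\{K,O\}.$$

Finally, $\{K,O\}=KSK+\frac12\{K^2,S\}$, so

$$\mathrm{Tr}\,W\{K,O\}=\mathrm{Tr}\,WKSK+\tfrac12\mathrm{Tr}\,K^2(W^2+O^2)\ge0 .$$

Thus $g\le2\,\mathrm{Tr}\,O^2\le2D_{\rm He}$, and (7) completes the proof of Result 1.

## 4. Measures which are not monotone

### 4.1. Quantum discord and surprisal of measurement recoverability

We now prove Result 2. Each of its five measures obeys

$$Q_A^{R_F}\le Q\le Q_{AB}^{I_{\mathcal I}}.$$

This follows from data processing and the inequality $Q_A^{R_F}\le Q_A^{\tilde I_{\mathcal I}}$ of Seshadreesan and Wilde [15].

Let $d=d_A$, let $P$ project onto the span of $|0\rangle$ and $|1\rangle$, and let $R=\mathbb I-P$. Denote by $X$ and $Z$ the Pauli matrices on the range of $P$. For small $r>0$, define

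$$\rho_r=\frac13\sum_{j\in\{+,-,0\}}\tau_j\otimes|e_j\rangle\langle e_j|,\qquad\tau_\pm=\tfrac12(P+rZ\pm rX),\qquad\tau_0=\frac R{d-2},\tag{8}$$

with $\{e_j\}$ orthonormal. The states $\tau_\pm$ alone have very little discord. Isotropic noise makes $\tau_0$ leak into their support, where it supplies a third Bloch vector which is not collinear with the other two.

*Before the channel.* Measure $A$ in the basis $\{|+\rangle,|-\rangle,|2\rangle,\dots\}$ and $B$ in the basis $\{e_j\}$. A qubit with Bloch length $x$ has entropy $\eta(x)=\ln2-x^2/2-x^4/12+O(x^6)$. The loss of mutual information is

$$\tfrac23\big[2\eta(r)-\eta(\sqrt2r)-\eta(0)\big]=\tfrac19r^4+O(r^6).$$

*After the channel.* The $\tau_j$ are real, so $\Upsilon$ acts trivially on them. Suppose that $Q_A^{R_F}(\Lambda[\rho_r])=o(r^2)$ along a sequence $r\to0$. Since $\frac14D_1^2\le1-F\le-\ln F$, there are entanglement-breaking channels $\mathcal E_r$ with

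$$\mathcal E_r[\Lambda[\tau_j]]=\Lambda[\tau_j]+o(r),\qquad j\in\{+,-,0\}.\tag{9}$$

Along a subsequence, they converge to an entanglement-breaking channel $\mathcal E=\sum_i\mathrm{Tr}(M_i\,\cdot)\,\omega_i$.

Subtracting the cases $j=\pm$ of (9) gives $\mathcal E[X]=X$. The channel $\mathcal E$ also fixes $\Lambda[P]$ and $\Lambda[R]$. As $t\ne0$, these span the same space as $P$ and $R$. Hence $\mathcal E$ fixes both pure states $|\pm\rangle\langle\pm|=(P\pm X)/2$.

It follows that $\langle\pm|M_i|\pm\rangle>0$ forces $\omega_i=|\pm\rangle\langle\pm|$. For each $i$, at least one of these two matrix elements must then vanish, so $\langle+|M_i|-\rangle=0$. We conclude that $\mathcal E[Z]=0$.

Next, $\Lambda^{-1}[R]=aR+bP$ for constants $a$ and $b$, with $bt=-(1-t)(d-2)/d\ne0$. Consequently

$$\Lambda\big[a(d-2)\tau_0+b(\tau_++\tau_-)\big]=R+btrZ .$$

Applying (9) to this combination, and using $\mathcal E_r[Z]\to0$, we get

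$$\mathcal E_r[R]=R+btrZ+o(r).$$

The left side is positive semidefinite. The right side, compressed to the range of $P$, has a negative eigenvalue for small $r$. This contradiction proves the lower bound.

For the last statement of Result 2, a channel which is not commutativity preserving creates QCs from some classical-quantum state [4, 6], and the one-sided measures vanish only on such states. The classification in Section 2.1 then leaves only the unitary and the completely decohering channels, neither of which can increase $Q$.

### 4.2. Quantum deficit with generalised measurements

This subsection and the next two prove Result 3. For a rank one POVM $M=\{|v_a\rangle\langle v_a|\}$, let $V=\sum_a|a\rangle\langle v_a|$. The increase of entropy is

$$q_M(\rho)=D_{\rm RE}(V\rho V^\dagger,\pi[V\rho V^\dagger])\ge0,\tag{10}$$

where $\pi$ dephases in the basis $\{|a\rangle\}$. We first exhibit a state on which a POVM outperforms a class of bases, and then use noise to force the optimal measurement into that class.

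Take $d_A=d+1$ with $d$ large. Let $\phi$ project onto the uniform superposition, set $P=\mathbb I-\phi$, and define

$$\tau=\frac1d\sum_{b=1}^{d+1}P|b\rangle\langle b|P\otimes|b\rangle\langle b| .$$

Then $q_M(\tau)=\Sigma/d+\ln\frac d{d+1}$, where $\Sigma=-\sum_{a,b}x_{ab}\ln x_{ab}$ and $x_{ab}=|\langle b|P|v_a\rangle|^2$. For the POVM $M_0$ consisting of $\phi$ and the operators $P|b\rangle\langle b|P$, direct evaluation gives

$$\Sigma=2\ln d+2+o(1).$$

We claim that, uniformly over orthonormal bases containing the uniform superposition,

$$\Sigma\ge2\ln d+1+2\ln2-o(1).\tag{11}$$

To see this, note that the other $d$ basis vectors give $d$ probability vectors $(x_{ab})_b$. Call their entropies $H_a$ and their largest entries $m_a$. Mark one largest entry in each row. Some column is unmarked, and its entries $\beta_a$ satisfy $\beta_a\le\min(m_a,\frac12)$ and $\sum_a\beta_a=d/(d+1)$.

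The amplitudes in each row sum to zero. The sum of $\sqrt{x_{ab}}$ over the remaining $d$ columns is therefore at least $2\sqrt{m_a}-\sqrt{\beta_a}$.

The logarithmic Sobolev inequality for the complete graph [18] states that every probability vector $p$ on $d\ge3$ points obeys

$$H(p)\ge\ln d-L+\frac Ld\Big(\sum_j\sqrt{p_j}\Big)^2,\qquad L=\frac{d\ln(d-1)}{d-2}>\ln d .$$

Apply it to each row with the unmarked column removed, after normalisation. The binary entropy of $\beta_a\le\frac12$ is at least $2\beta_a\ln2$, so

$$H_a\ge2\beta_a\ln2+\ln d-L+\frac{4L}d\big(m_a-\sqrt{\beta_a}\big).$$

Now sum over $a$, using $m_a\ge1-H_a$, $\sum_a\sqrt{\beta_a}\le\sqrt d$, and $d(L-\ln d)=2\ln d-1+o(1)$. This yields (11).

Since $1+2\ln2>2$, we can fix $d$ so that $M_0$ is strictly better than all such bases. By continuity, there is a depolarising channel $\Lambda$, with $t<1$ close to $1$, such that the minimum $q_*$ of $q_M(\Lambda[\tau])$ over these bases exceeds $q_{M_0}(\tau)$. Consider

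$$\rho_\epsilon=(1-\epsilon)\,\phi\otimes|0\rangle\langle0|+\epsilon\tau ,$$

where $|0\rangle$ is a new level of $B$. The function $q_M$ is additive over orthogonal flags on $B$, so $Q_A^{\tilde I_{\mathcal S}}(\rho_\epsilon)\le\epsilon\,q_{M_0}(\tau)$.

Since $q_M$ is concave in the weights of the POVM elements, $d_A^2$ outcomes suffice for the minimum. Take optimal POVMs for $\Lambda[\rho_\epsilon]$, and let $M$ be any limit point as $\epsilon\to0$. The optimal value is $O(\epsilon)$, so $q_M(\Lambda[\phi])=0$.

By (10), $V\Lambda[\phi]V^\dagger$ is then diagonal. As $\Lambda[\phi]>0$, exactly $d_A$ of the vectors $v_a$ are nonzero. They form an eigenbasis of $\Lambda[\phi]$, which must contain the uniform superposition. Therefore

$$\liminf_{\epsilon\to0}Q_A^{\tilde I_{\mathcal S}}(\Lambda[\rho_\epsilon])/\epsilon\ge q_*>q_{M_0}(\tau),$$

and (v) fails. All these states are classical on $B$, so the two-sided deficit takes the same values and fails too.

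### 4.3. Two-sided measurement induced geometric measures

Decohering $A$ alone need not produce a classical-classical state. We show that it can even increase two-sided measures.

#### 4.3.1. Hilbert–Schmidt distance

Here we use the ancilla argument of Piani [19]. On classical-quantum states, $Q_{AB}^{M_2}$ equals the one-sided measure with respect to $B$. Let $\tau$ be such a state which is not classical-classical, and append to $A$ a qubit in the state $\omega$. Then

$$Q_{AB}^{M_2}(\omega\otimes\tau)=\mathrm{Tr}(\omega^2)\,Q_{AB}^{M_2}(\tau).$$

Dephasing $A$ in its classical basis while resetting $\omega=\mathbb I/2$ to a pure state is completely decohering, and doubles the measure.

#### 4.3.2. Trace, Bures and Hellinger distance

Let $\psi$ project onto the uniform superposition in $\mathbb C^3$. On $A_1=\mathrm{span}\{|0\rangle,|1\rangle,|2\rangle\}$ and $B_1=\mathbb C^3\oplus\mathbb C^3$, define

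$$\tau=\tfrac12\sum_\pm|\pm\rangle\langle\pm|\otimes\beta_\pm,\qquad\beta_+=\tfrac23\psi\oplus\tfrac16(\mathbb I-\psi),\qquad\beta_-=\tfrac16(\mathbb I-\psi)\oplus\tfrac23\psi .$$

Let $\pi$ dephase both parties in their computational bases. Let $\pi'$ do the same with $|\pm\rangle$ in place of $|0\rangle,|1\rangle$ on $A$. Both outputs commute with $\tau$, and one finds:

| | $D_1$ | $D_{\rm Bu}=D_{\rm He}$ |
|---|---|---|
| $\tau$ to $\pi[\tau]$ | $1$ | $2/3$ |
| $\tau$ to $\pi'[\tau]$ | $10/9$ | $2-2(2+\sqrt2)/(3\sqrt3)$ |

Since $2+\sqrt2<2\sqrt3$, the second row is larger in both columns.

Add one level to each party, with projector $\Theta$. Fix a diagonal state $\kappa$ on $B_1$ with distinct eigenvalues. For a state $\alpha$ on $A_1$, put

$$\omega(\alpha)=(1-2\epsilon-\epsilon^3)\,\Theta\otimes\Theta+\epsilon\,(\alpha\otimes\Theta+\Theta\otimes\kappa)+\epsilon^3\tau .$$

Let $\alpha'$ have distinct eigenvalues and eigenbasis $\{|+\rangle,|-\rangle,|2\rangle\}$. Let $\Lambda_A$ measure in this basis, completed by the extra level, and prepare the observed state, except that it prepares $\alpha'$ on outcome $2$. This channel is completely decohering and maps $\omega(|2\rangle\langle2|)$ to $\omega':=\omega(\alpha')$.

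The three distances are homogeneous and additive on direct sums, so

$$Q_{AB}^{M_\delta}(\omega(|2\rangle\langle2|))\le\epsilon^3D_\delta(\tau,\pi[\tau]).$$

Let $\pi_\epsilon$ be optimal for $\omega'$. Comparison with $\pi'$ shows that the optimal value is $O(\epsilon^3)$. Since $D_1^2\le4D_{\rm Bu}\le4D_{\rm He}$, in each case $\|\omega'-\pi_\epsilon[\omega']\|_1=O(\epsilon^{3/2})$.

The marginals of $\omega'$ are $(1-\epsilon)\Theta+\epsilon\alpha'$ and $(1-\epsilon)\Theta+\epsilon\kappa$, up to $O(\epsilon^3)$. Each has a gap of order one below its top eigenvalue, and other gaps of order $\epsilon$. Eigenvector perturbation bounds then give $\pi_\epsilon\to\pi'$, with one vector of each optimal basis within $O(\epsilon^{3/2})$ of the extra level.

The dephased $\Theta$ therefore has weight $O(\epsilon^3)$ on $A_1$, and likewise on $B_1$. If $P$ projects onto $A_1\otimes B_1$, it follows that

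$$P\omega'P=\epsilon^3\tau,\qquad P\pi_\epsilon[\omega']P=\epsilon^3\pi'[\tau]+o(\epsilon^3).$$

Compression by $P$ cannot increase $D_\delta$. Hence $Q_{AB}^{M_\delta}(\omega')\ge\epsilon^3D_\delta(\tau,\pi'[\tau])-o(\epsilon^3)$, which violates (v) for small $\epsilon$.

### 4.4. Two-sided negativity of quantumness

In a fixed basis, the $\ell_1$ norm of coherence can grow under channels that create no coherence [20]. The effect survives the optimisation over bases, already for two qubits. Take

$$\rho=\tfrac14(\mathbb I+\sigma_a\otimes\mathbb I+\mathbb I\otimes\sigma_b+\epsilon\,\sigma_u\otimes\sigma_v),$$

with $0<|a|,|b|\le\frac13$, a unit vector $v\perp b$, and $\epsilon$ small. In the product basis with axes $n$ and $m$, the off-diagonal entries contribute as follows.

- Those off-diagonal on $A$ only contribute $\frac12\sum_\pm|n\times(a\pm\epsilon(v\cdot m)u)|\ge|n\times a|$.
- Those off-diagonal on $B$ only contribute $\frac12\sum_\pm|m\times(b\pm\epsilon(u\cdot n)v)|\ge\max\{|m\times b|,\ \epsilon|u\cdot n||m\times v|\}$.
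- The rest contribute $\epsilon|n\times u||m\times v|$.

The minimum is $O(\epsilon)$, so the optimal axes converge to those of $a$ and $b$. With $\hat a=a/|a|$, we obtain

$$Q_{AB}^{E^N}(\rho)=\epsilon\,(|u\cdot\hat a|+|u\times\hat a|)+o(\epsilon).$$

For $\hat a=(1,2,0)/\sqrt5$ and $u=(-2,1,0)/\sqrt5$, the bracket equals $1$. The phase flip $T=\mathrm{diag}(1,\frac12,\frac12)$ on $A$ replaces $a,u$ by $Ta,Tu$, and raises the bracket to $4/\sqrt{10}>1$. This completes the proof of Result 3.

### 4.5. Summary of measures

Table 1 collects the verdicts.

| Type | Requirement (v) holds | Requirement (v) fails |
|---|---|---|
| Geometric | $Q_A^{G_2}$ | $Q_{AB}^{G_2}$ |
| Measurement induced geometric | $Q_A^{M_1},Q_A^{M_2},Q_A^{M_{\rm Bu}},Q_A^{M_{\rm He}}$ | $Q_{AB}^{M_1},Q_{AB}^{M_2},Q_{AB}^{M_{\rm Bu}},Q_{AB}^{M_{\rm He}}$ |
| Informational | | $Q_A^{\tilde I_{\mathcal S}},Q_{AB}^{\tilde I_{\mathcal S}},Q_A^{I_{\mathcal I}},Q_{AB}^{I_{\mathcal I}},Q_A^{\tilde I_{\mathcal I}},Q_{AB}^{\tilde I_{\mathcal I}}$ |
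| Entanglement activation | $Q_A^{E^N}$ | $Q_{AB}^{E^N}$ |
| Unitary response | $Q_A^{U_1},Q_A^{U_2},Q_A^{U_{\rm Bu}},Q_A^{U_{\rm He}},Q_A^{U^\Gamma_{\rm C}}$ | |
| Coherence based | $Q_A^{C^{\ell_1}},Q_A^{C^{\rm WY}},Q_A^{C^{\rm QF}}$ | $Q_{AB}^{C^{\ell_1}}$ |
| Recoverability | | $Q_A^{R_F}$ |

*Table 1. The 28 entries for which Requirement (v) was undecided in [2].*

The summary table of [2] has three further undecided entries, and all are affirmative. Requirement (iv) for $Q_A^{\tilde I_{\mathcal S}}$ is immediate from (10). Requirement (iii) for $Q_A^{G_1}$ and $Q_{AB}^{G_1}$ follows from Chen *et al* [21, Theorem 3]. They showed that the trace distance from $\sum_i\lambda_i|ii\rangle$ to the separable states equals that from $\sum_i\lambda_i|i\rangle$ to the diagonal states. A closest separable state can therefore be taken classical-classical.

## 5. Two conjectures on operational interpretations

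### 5.1. Relative entropy based measures

It was conjectured in [2] that the response and recoverability measures built on $D_{\rm RE}$ coincide with the geometric one. Neither does. The response measure is infinite on a Bell state, since no non-degenerate local unitary fixes that state.

For recoverability, use the states (8). Measure $A$ as in Section 4.1, prepare $\frac12(P+rZ\pm\sqrt{1-r^2}\,X)$ on the outcomes $\pm$, and prepare the observed state otherwise. This fixes $\tau_0$ and moves $\tau_\pm$ by $O(r^3)$ within their support. Hence $Q_A^{R_{\rm RE}}(\rho_r)=O(r^6)$.

On the other hand, the geometric measure obeys (v) and dominates the discord. For $\Lambda$ as in Result 2,

$$Q_A^{G_{\rm RE}}(\rho_r)\ge Q_A^{G_{\rm RE}}(\Lambda[\rho_r])\ge Q_A^{I_{\mathcal I}}(\Lambda[\rho_r]),$$

which is at least of order $r^2$. The same separation holds for the two-sided measures, because $\rho_r$ is classical on $B$.

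### 5.2. Local broadcasting

Let local channels distribute $A$ among $A_1,\dots,A_N$ and $B$ among $B_1,\dots,B_N$. Define

$$\overline\Delta_{AB}^{(N)}(\rho)=\inf\frac1N\sum_{i=1}^N\big[\mathcal I(\rho)-\mathcal I(\rho_{A_iB_i})\big],$$

with the infimum over both channels. It was conjectured in [2] that

$$\lim_{N\to\infty}\overline\Delta_{AB}^{(N)}(\rho)=Q_{AB}^{\tilde I_{\mathcal I}}(\rho).\tag{12}$$

This is true, and follows by combining two published theorems.

- Brandão, Piani and Horodecki [22, Theorem 1] showed that, for $0<\theta<1$, at least $(1-\theta)N$ marginals of any channel $A\to A_1\dots A_N$ lie within diamond distance $C/(\theta N^{1/3})$ of measure-and-prepare channels. The constant $C$ depends only on $d_A$.
- Shirokov [23, Section 5] showed that the mutual information between a channel output and a reference is uniformly continuous in the channel, in diamond norm. The modulus of continuity depends only on the input dimension.

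Apply the first theorem to each party. For at least $(1-2\theta)N$ indices, both marginals are close to measure-and-prepare channels. Two applications of the second theorem, followed by data processing, show that the loss for each such index is at least $Q_{AB}^{\tilde I_{\mathcal I}}(\rho)-o(1)$. This holds uniformly in the channels and their output dimensions.

The other losses are non-negative. Letting $N\to\infty$ and then $\theta\to0$ gives the lower bound in (12). Measuring both parties optimally and copying the outcomes attains it.

## 6. Concluding remarks and outlook

Every undecided entry in the summary table of [2] now has a verdict. The one-sided measures based on asymmetry, unitary response, and contractive measurement induced distances listed there satisfy all five Requirements. Among the two-sided measures in that table, only those which are geometric measures for a contractive distance satisfy Requirement (v).

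Question (*C*) has a negative answer for $d_A\ge3$. Any set of channels on the measured party under which the discord is monotone contains only unitary and completely decohering channels. Even arbitrarily weak depolarising noise must be excluded, since it can multiply the discord by an unbounded factor.

We have not determined the smallest dimensions in which each violation occurs. In particular, our arguments leave open whether the POVM discord and the surprisal of measurement recoverability can increase under unital channels on a qubit.
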